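\documentclass[oneside,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ver}{Ver}
\DeclareMathOperator{\art}{art}
\DeclareMathOperator{\Sh}{Sh}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Zh}{\widehat{\mathbb{Z}}}
\newcommand{\Oh}{\widehat{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
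\newcommand{\cK}{\mathcal{K}}
\newcommand{\tS}{\widetilde{\mathcal{S}}}
\newcommand{\tT}{\widetilde{\mathcal{T}}}
\newcommand{\Pb}{\overline{P}}
\newcommand{\bmu}{\boldsymbol{\mu}}

\begin{document}
\title{A universal plectic Taniyama group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blake attached a plectic Taniyama group to each totally real field. We define this group for every number field $F$ and identify it with a group of symmetries of CM motives. We then enlarge its torus as far as the Taniyama element allows, obtaining an extension which induces Nekov\'a\v{r}'s half-transfer maps. Its finite-adelic splitting is defined modulo the closure of a group of units. This ambiguity can be removed if and only if $F$ satisfies Leopoldt's conjecture at every prime and is $p$-rational for almost all $p$. As an unconditional application, the plectic reflex Galois group acts canonically on the special points of every Shimura variety attached to a Weil restriction.
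\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our subject is the plectic form of the main theorem of complex multiplication. We take all number fields inside $\Qb\subset\C$, write $c$ for complex conjugation, and put $\Gamma_k=\Gal(\Qb/k)$, $\Sigma_k=\Hom(k,\Qb)$ and $T_k=\Res_{k/\Q}\Gm$. Nekov\'a\v{r} and Scholl \cite{NS} attach to a number field $F$ the plectic Galois group
\[ \Pi_F=\Aut_F(F\otimes_\Q\Qb)\supset\Gamma_\Q . \]
Let $\cS=\varprojlim\cS^E$ be the Serre group and $\cS_F=\cS^{\Sigma_F}$. For totally real $F$, Blake \cite[Theorem 1.2]{Blake} constructed an extension
\[ 1\to\cS_F\to\cT_F\to\Pi_F\to1 \]
with a continuous splitting over the finite adeles $\A_f$. For $F=\Q$ this is the Taniyama group $\cT$ of Langlands \cite{Langlands}. Here we remove the hypothesis on $F$, give the extension a motivic meaning, and replace $\cS_F$ by the largest torus on which the underlying cocycle is canonical.

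\medskip
\textbf{Earlier work.} The group $\cT$ has three basic properties. It is the motivic Galois group of CM motives \cite{D82}. It induces Tate's half-transfer maps through the reflex norms \cite{Milne}. Finally, the cocycle defining it describes the Galois action on special points of Shimura varieties \cite{MS2,Borovoi,Milne83}.

In the plectic setting, let $K$ be a CM field with maximal totally real subfield $F$, and let $\Phi$ be a CM type. Nekov\'a\v{r} \cite{Nekovar} extended the half-transfer to a map $\widetilde{F}_\Phi:\Pi_F\to\Gamma_K^{ab}$. There is also a plectic reflex norm $\rho_{\Phi,F}:T_E^{\Sigma_F}\to T_K$ for large $E$. As Blake points out, it need not factor through $\cS_F$, so he compares $\widetilde F_\Phi$ with an auxiliary element depending on choices, and not with $\cT_F$ itself. Nekov\'a\v{r} lifts $\widetilde F_\Phi$ to ideles, and builds a generalised Taniyama group, over a subgroup of $\Pi_F$ cut out by a cyclotomic condition. Leonhardt \cite{Leonhardt} lifts it on all of $\Pi_F$ after choosing a splitting of the Artin map of $F$. He deduces an action on the CM points of Hilbert modular varieties, compatible with connected components, and leaves open its dependence on the splitting. For progress on the cohomological side of the plectic conjecture, which we do not address, see \cite{LH,JP}.

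\medskip
\textbf{This article.} We begin with the observation that Blake's group is a wreath product formed from Langlands' group. Note that $\cT$ acts on $\Sigma_F$ through $\Gamma_\Q$.

\begin{theorem}\label{A}
For any number field $F$, put
\[ \cT_F=\{(t_j)\in\cT^{\Sigma_F} : j\mapsto t(j):=t_jj\text{ is a permutation of }\Sigma_F\},\qquad (tt')_j=t_{t'(j)}t'_j . \]
\begin{enumerate}
\item This is an extension of $\Pi_F$ by $\cS_F$ with a continuous finite-adelic splitting, functorial in $F$. For totally real $F$ it is uniquely isomorphic to Blake's extension with its splitting.
\item It is the group scheme of automorphisms, compatible with products, of the functor $M\mapsto H_B(\Res_{F/\Q}M)$ on CM motives over $F$. The splitting is the action of $\Pi_F$ on \'etale cohomology.
\end{enumerate}
\end{theorem}

To go beyond $\cS_F$ we have to deal with units. For a torus $T$ over $\Q$, split by a Galois field $E$, put
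\[ P(T)=\bigl[T(\A_{E,f})/T(E)\bigr]^{\Gal(E/\Q)}, \]
and let $\Pb(T)$ be its quotient by the image of the closure of $T(\Q)$ in $T(\A_f)$. An extension by $T$ with a continuous splitting is determined by a cocycle with values in $P(T)$, its \emph{Taniyama element} (see \S2). For the Serre group $P=\Pb$, whereas for a CM field $K$ the map $P(T_K)\to\Pb(T_K)=\Gamma_K^{ab}$ is the Artin map. Blake's formula, followed by the Artin map, produces elements $h_w(\alpha)\in X_*(T_E^{\Sigma_F})\otimes\Gamma_E^{ab}$ for $\alpha\in\Pi_F$. They depend on a set $w$ of coset representatives (see \S4).

\begin{theorem}\label{B}
For any number field $F$ there is a $\Pi_F$-equivariant exact sequence
\[ 1\to Z_F\to\tS_F=\varprojlim\tS_F^E\to\cS_F\to1 \]
with the properties below. Here $Z_F$ is a torus with trivial action, isogenous to the identity component of the Zariski closure of $O_F^\times$ in $T_F$.
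\begin{enumerate}
\item $\tS_F^E$ is the largest quotient of $T_E^{\Sigma_F}$ in which every $h_w(\alpha)$ is independent of $w$. The images define a canonical cocycle $\tilde f_F:\Pi_F\to\varprojlim\Pb(\tS_F^E)$.
\item If $F$ is totally real, every $\rho_{\Phi,F}$ factors through $\tS_F$, and $\rho_{\Phi,F}\circ\tilde f_F=\widetilde F_\Phi$.
\item Let $U$ be a torsion-free arithmetic subgroup of $Z_F(\Q)$, with closure $\overline U$ in $Z_F(\A_f)$. There is an extension of affine group schemes over $\Q$
\[ 1\to\tS_F\to\tT_F\to\Pi_F\to1 \]
and a continuous splitting $\Pi_F\to\tT_F(\A_f)/\overline U$ with Taniyama element $\tilde f_F$. We have $\tT_F/Z_F=\cT_F$, and the map $\cT\to\cT_F$ lifts to $\tT_F$ compatibly with the splittings.
\end{enumerate}
\end{theorem}

The extension in (3) depends on a choice, and one would like to dispense with $\overline U$. Call an extension by $\tS_F$ with a genuine continuous finite-adelic splitting a \emph{realisation} if its Taniyama element lifts $\tilde f_F$. Call $p$ a \emph{Wieferich prime for $F$} if some unit of $F$ is a $p$th power in $F\otimes\Q_p$ but not in $F$.

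\begin{theorem}\label{C}
For any number field $F$ the following are equivalent.
\begin{enumerate}
\item[(a)] There is a realisation over $\Pi_F$.
\item[(b)] There is a realisation over some open subgroup of $\Pi_F$.
\item[(c)] $F$ satisfies Leopoldt's conjecture at every prime and has only finitely many Wieferich primes.
\end{enumerate}
In that case there is a realisation over $\Pi_F$ which extends $\cT$. If $F$ is totally real, this realisation is unique, and for any one pair $(K,\Phi)$ the conditions are also equivalent to:
\begin{enumerate}
\item[(d)] On some open subgroup of $\Pi_F$, the map $\widetilde F_\Phi$ lifts to a continuous homomorphism into $\A_{K,f}^\times$.
\end{enumerate}
\end{theorem}

A sufficiently large prime $p$ is non-Wieferich exactly when $F$ is $p$-rational, so the second half of (c) is a conjecture of Gras \cite{Gras}. We neither prove nor disprove (c). As far as we know it is open for every field with infinitely many units. For $F=\Q(\sqrt5)$ the theorem says that a realisation exists if and only if there are only finitely many Wall--Sun--Sun primes.

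Closures of units act trivially on Shimura varieties, so our last result needs no hypothesis. Let $(G,X)$ be a Shimura datum with $G=\Res_{F/\Q}H$. Its plectic reflex Galois group $\Pi(G,X)$ is the stabiliser in $\Pi_F$ of the conjugacy class of the Hodge cocharacter \cite{NS}.

\begin{theorem}\label{D}
The group $\Pi(G,X)$ acts canonically on the set of special points of $\Sh(G,X)$.
\begin{enumerate}
\item The action commutes with $G(\A_f)$, and with morphisms of Shimura data induced by homomorphisms of $F$-groups.
\item It extends the action of the Galois group of the reflex field on the canonical model.
\item It descends to an action on $\pi_0(\Sh(G,X))$ by Hecke translations.
\end{enumerate}
\end{theorem}

\section{Extensions by tori}

Fix a number field $F$ of degree $d$ and write $\Sigma=\Sigma_F$. A \emph{level} is a finite Galois extension $E/\Q$ containing $F$ and some CM field. We write $\Delta=\Gal(E/\Q)$. Artin maps send uniformisers to geometric Frobenius elements.

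Chevalley's theorem \cite{Chevalley} says that every subgroup of finite index in the unit group of a number field $k$ contains a congruence subgroup. Thus the closure of $O_k^\times$ in $\A_{k,f}^\times$ is $O_k^\times\otimes\Zh$, and there is an exact sequence
\[ 1\to O_E^\times\otimes(\Zh/\Z)\to\A_{E,f}^\times/E^\times\xrightarrow{\art}\Gamma_E^{ab}\to1 \]
whose first term is a $\Q$-vector space. Let $T$ be a torus over $\Q$ split by $E$. Tensoring with $X_*(T)$ and taking $\Delta$-invariants gives
\[ 1\to D(T)\to P(T)\to\Pb(T)=\bigl(X_*(T)\otimes\Gamma_E^{ab}\bigr)^\Delta\to1 . \]
Here $D(T)=\overline U/U$ for any subgroup $U$ of finite index in the arithmetic group $(X_*(T)\otimes O_E^\times)^\Delta\subset T(\Q)$. The group $D(T)$ is uniquely divisible. The functor $D$ is exact and takes isogenies to isomorphisms, and $\Pb$ takes closed immersions to injections.

The group $P(T)$ classifies pairs $(Y,y)$ consisting of a right $T$-torsor over $\Q$ and a point $y\in Y(\A_f)$: choose $a\in Y(E)$, write $y=ab$, and take the class of $b$. Such pairs have no non-trivial automorphisms. In particular $P$, $D$ and $\Pb$ do not depend on $E$. Change of level is given on ideles by inclusion, and so on Galois groups by transfer. We have $P(T_k)=\A_{k,f}^\times/k^\times$ and $\Pb(T_k)=\A_{k,f}^\times/\overline{k^\times}$.

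Let $N_k\subset T_k$ be the identity component of the Zariski closure of $O_k^\times$. The Serre group of $k$ is $\cS^k=T_k/N_k$ (see \cite[\S1]{MS1}), so $D(N_k)=D(T_k)$ and $D(\cS^k)=1$.

Now let a profinite group $\Pi$ act on a torus $S$ through a finite quotient, by $x\mapsto\alpha\star x$. Extensions of $\Pi$ by $S$ are always affine group schemes over $\Q$ inducing this action. If $\cE$ is such an extension, with fibres $\cE_\alpha$ and finite-adelic splitting $s$, its \emph{Taniyama element} $f:\Pi\to P(S)$ sends $\alpha$ to the class of $(\cE_\alpha,s(\alpha))$. It is a cocycle, in the sense that
\[ f(\alpha\beta)=(\beta^{-1}\star f(\alpha))\,f(\beta). \]
We call a map from $\Pi$ to $P(S)$ or $\Pb(S)$ \emph{locally liftable} if, on some open subgroup, it is induced by a continuous homomorphism into $S(\A_f)$. The following is a convenient form of \cite[Proposition 2.7]{MS1}.

\begin{proposition}\label{ext}
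The Taniyama element of an extension with a continuous splitting is locally liftable. Every locally liftable cocycle $\Pi\to P(S)$ arises from such an extension, which is unique up to unique isomorphism.
\end{proposition}

\begin{proof}
An extension $\cE$ has an algebraic quotient into which $S$ embeds. The kernel of this quotient maps isomorphically onto an open normal subgroup $A\subset\Pi$. Over $A$ the extension is therefore $S\times A$, and the first coordinate of $s$ is a local lift.

Conversely, let $b:A\to S(\A_f)$ be a local lift of a cocycle $f$, with $A$ open, normal and acting trivially on $S$. A countable compact group is finite, so two local lifts agree on an open subgroup. The cocycle relation gives $f(\alpha a\alpha^{-1})=\alpha\star f(a)$ for $a\in A$. Hence the finitely many maps $a\mapsto\alpha^{-1}\star b(\alpha a\alpha^{-1})$ are local lifts, and after shrinking $A$ they all equal $b$.

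Represent $f(\alpha)$ by $(Y_\alpha,y_\alpha)$. The cocycle relation says that the map
\[ (y_\alpha x,\,y_\beta x')\mapsto y_{\alpha\beta}(\beta^{-1}\star x)x' \]
descends from $\A_f$ to a morphism $Y_\alpha\times Y_\beta\to Y_{\alpha\beta}$ over $\Q$. This makes $\coprod Y_\alpha$ a group scheme. The points $y_ab(a)^{-1}$ for $a\in A$ are rational and form a normal subgroup. The quotient by this subgroup is an algebraic extension of $\Pi/A$ by $S$, which we pull back to $\Pi$. The splitting $\alpha\mapsto y_\alpha$ is continuous because it is given by $b$ on $A$.

Finally, take two extensions with the same Taniyama element. There are unique isomorphisms of their fibres matching the splittings, and these respect multiplication. They also match the two copies of a small enough $A$, because the local lifts agree there. So they come from an isomorphism of the algebraic quotients by $A$.
\end{proof}

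We apply this to pro-tori one level at a time. The uniqueness supplies the transition maps.

\section{Plectic CM theory}

Decompose $F\otimes\Qb$ as $\Qb^\Sigma$ by $a\otimes x\mapsto(j(a)x)_j$. An $F$-algebra automorphism $\alpha$ maps the factor $j$ to a factor $\alpha(j)$ by an element $\alpha_j\in\Gamma_\Q$ with $\alpha_jj=\alpha(j)$. Thus
\[ \Pi_F=\{(\alpha_j)\in\Gamma_\Q^\Sigma : j\mapsto\alpha_jj\text{ is bijective}\},\qquad(\alpha\beta)_j=\alpha_{\beta(j)}\beta_j . \]
The group $\Gamma_\Q$ is embedded diagonally, and the normal subgroups $\Gamma_E^\Sigma$ form a basis of neighbourhoods of $1$. In the model $\Gamma_\Q\#\Gamma_F$ of \cite{NS,Blake}, the element $\alpha$ is the bijection $x\mapsto\alpha_{x|_F}\,x$ of $\Gamma_\Q$. The natural action of $\Pi_F$ on $T_{F\otimes E}=T_E^\Sigma$ is
\begin{equation}\label{action}
(\alpha\star t)_{\alpha(j)}=\alpha_j\star t_j .
\end{equation}

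\begin{proof}[Proof of Theorem \ref{A}]
(1) The scheme $\cT_F$ is the inverse image in $\cT^\Sigma$ of the open and closed subset $\Pi_F\subset\Gamma_\Q^\Sigma$. With the stated product it is an extension of $\Pi_F$ by $\cS_F$, inducing the action \eqref{action}. If $s$ is the splitting of $\cT$, then $s_F(\alpha)=(s(\alpha_j))_j$ is a continuous splitting. Its Taniyama element at level $E$ is $(f^E(\alpha_j))_j$, where $f^E$ is that of $\cT$. An embedding $F\to F'$ gives the homomorphism $(t_j)_j\mapsto(t_{j'|_F})_{j'}$.

Now let $F$ be totally real and $E$ a CM level. Choose representatives $w_\sigma$ for $\sigma\in\Delta$ in the finite-adelic Weil group, as in \cite[\S5]{Blake}, and let tildes denote lifts to that group. Then $f^E(g)$ is the image of the point of $T_E$ with $\sigma$-coordinate $w_{g\sigma^{-1}}^{-1}\,\tilde g\,w_{\sigma^{-1}}$. Blake's element $f_F^E(\alpha)$ is the image of the point of $T_E^\Sigma$ with $(j,\sigma)$-coordinate
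\[ w_{i(\tilde\alpha)\sigma^{-1}}^{-1}\cdot i(\tilde\alpha)(w_{\sigma^{-1}}),\qquad i=\sigma j. \]
Here $\tilde\alpha$ is any lift of $\alpha$, and $i(\tilde\alpha)(x)=\tilde\alpha(xu)u^{-1}$ for any $u$ with $u|_F=i$. Take the lift $\tilde\alpha(x)=\tilde\alpha_{x|_F}\,x$. Then $i(\tilde\alpha)(x)=\tilde\alpha_{xi}\,x$, and the coordinate becomes $w_{\alpha_j\sigma^{-1}}^{-1}\,\tilde\alpha_j\,w_{\sigma^{-1}}$. Hence
\[ f_F^E(\alpha)=(f^E(\alpha_j))_j . \]
The same formula for $i(\alpha)$ shows that the action of \cite[\S4]{Blake} pulls the coordinate $(\alpha(j),\sigma)$ back to $(j,\sigma\alpha_j)$, so it is \eqref{action}. Blake's extension is defined by $s(\alpha)a_\alpha^{-1}\equiv f_F^E(\alpha^{-1})^{-1}$, where $a_\alpha$ is an $E$-point of the fibre. By the cocycle relation this says that its Taniyama element is $f_F^E$. Proposition \ref{ext} now identifies the two extensions.

(2) By CM motives over $k$ we mean the Tannakian category, for absolute Hodge cycles, generated by Artin motives and by abelian varieties over $k$ with potential complex multiplication. Deligne's theorem identifies the group of tensor automorphisms of its Betti realisation with the inverse image of $\Gamma_k$ in $\cT$, and identifies $s$ with the Galois action on \'etale cohomology (\cite{D82}; see also \cite[Chapter I, \S6]{Schappacher}).

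For a CM motive $M$ over $F$ we have
\[ \omega(M):=H_B(\Res_{F/\Q}M)=\bigoplus_{j\in\Sigma}H_j(M), \]
where $H_j$ is the Betti realisation along $j$. The products $\omega(M)\otimes\omega(M')\to\omega(M\otimes M')$ are taken componentwise. Consider an automorphism of $\omega\otimes R$ compatible with them, where $R$ is a $\Q$-algebra. It acts on $\omega(\mathbf 1)\otimes R=R^\Sigma$ as an algebra automorphism, hence Zariski locally by a permutation $\pi$. Compatibility with $\omega(\mathbf 1)\otimes\omega(M)\to\omega(M)$ shows that it is a family of tensor isomorphisms $H_j\otimes R\to H_{\pi(j)}\otimes R$. Conversely, every such family defines an automorphism.

The group $\cT$ acts on $\omega$ compatibly with products, so we get maps
\[ \{t\in\cT: tj=j'\}\to\underline{\mathrm{Isom}}^\otimes(H_j,H_{j'}). \]
For $j=j'$ this is Deligne's isomorphism over $j(F)$. In general it is therefore a map of torsors, and so an isomorphism. Thus the automorphism group of $\omega$ is $\cT_F$. Finally $s_F(\alpha)$ acts on the summand $H_j(M)\otimes\A_f$ by transport of structure along $\alpha_j$. This is the action of $\alpha$ on the \'etale realisation of $M\otimes_F(F\otimes\Qb)$.
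\end{proof}

\section{Plectic Taniyama elements for arbitrary tori}

We now attach a Taniyama element to a family of cocharacters of any torus. For a single cocharacter the construction is due to Langlands (see \cite[\S3]{MS1}); we use the form of it that comes from Tate's half-transfer \cite{Milne}.

Let $T$ be a torus over $\Q$ split by a level $E$, and let $\bmu=(\mu_j)_{j\in\Sigma}$ be a family in $X_*(T)$. Write $\mu_j^E$ for the canonical cocharacter $\mu^E$ of $T_E$, placed in the factor $j$ of $T_E^\Sigma$. These form a $\Z[\Delta]$-basis $\bmu^E$ of $X_*(T_E^\Sigma)$, so there is a unique homomorphism $\rho_{\bmu}:T_E^\Sigma\to T$ taking $\bmu^E$ to $\bmu$. For $\alpha\in\Pi_F$ put
\[ (\alpha\bmu)_{\alpha(j)}=\alpha_j\mu_j,\qquad\lambda=\lambda(\alpha,\bmu)=\sum_j(\alpha_j\mu_j-\mu_j). \]
We say that $\alpha$ \emph{preserves the weight} of $\bmu$ if $(1+c)\lambda=0$.

Call a section $\tau\mapsto w_\tau$ of $\Gamma_\Q\to\Delta$ \emph{admissible} if $w_{c\tau}=cw_\tau$ for all $\tau$. Writing $\mu(e)$ for $\mu\otimes e$, we define
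\begin{equation}\label{h}
h_w(\alpha,\bmu)=\prod_{j\in\Sigma}\ \prod_{\tau\in\Delta}(\tau^{-1}\mu_j)\bigl(w_{\alpha_j\tau}^{-1}\,\alpha_j\,w_\tau\bigr)\ \in\ X_*(T)\otimes\Gamma_E^{ab}.
\end{equation}
The element $h_w(\alpha)$ of the introduction is $h_w(\alpha,\bmu^E)$, with $w$ admissible. By the formula for $f^E$ in \S3, its image for the torus $\cS_F^E=(\cS^E)^\Sigma$ is the Taniyama element of $\cT_F$.

\begin{proposition}\label{element}
The element $h_w(\alpha,\bmu)$ is independent of the admissible section $w$ if and only if $\alpha$ preserves the weight of $\bmu$. In that case it is an element $f(\alpha,\bmu)$ of $\Pb(T)$, independent of $E$ and functorial in $(T,\bmu)$. Moreover:
\begin{enumerate}
\item[(i)] $f(\alpha\beta,\bmu)=f(\alpha,\beta\bmu)f(\beta,\bmu)$ whenever the right hand side is defined;
\item[(ii)] if $\alpha\in\Gamma_E^\Sigma$ has image $\art(x)$ in $(\Gamma_E^{ab})^\Sigma$, with $x\in T_E^\Sigma(\A_f)$, then $f(\alpha,\bmu)$ is the class of $\rho_{\bmu}(x)$.
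\end{enumerate}
\end{proposition}

\begin{proof}
Two identities hold for arbitrary sections. First, if $w'_\tau=w_\tau e_\tau$, the factor $(j,\tau)$ is multiplied by $(\tau^{-1}\mu_j)(e_{\alpha_j\tau}^{-1}e_\tau)$. After reindexing,
\begin{equation}\label{change}
h_{w'}=h_w\cdot\prod_\tau(\tau^{-1}\lambda)(e_\tau)^{-1}.
\end{equation}
Second, $\gamma\in\Delta$ acts on $\Gamma_E^{ab}$ through conjugation by a lift $\tilde\gamma$, so
\begin{equation}\label{galois}
\gamma(h_w)=h_{w'}\quad\text{for}\quad w'_\tau=w_{\tau\gamma}\tilde\gamma^{-1}.
\end{equation}

If $w$ is admissible, then $(w_\tau e_\tau)$ is admissible exactly when $e_{c\tau}=e_\tau$ for all $\tau$. The product in \eqref{change} is then the product of the elements $(\tau^{-1}(1+c)\lambda)(e_\tau)^{-1}$ over $\tau\in\langle c\rangle\backslash\Delta$. Since $\Gamma_E^{ab}$ has elements of infinite order, it is always trivial if and only if $(1+c)\lambda=0$. In that case \eqref{galois} shows that $h_w$ is $\Delta$-invariant, as the section $w'$ there is admissible.

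Next let $k\subset k'$ be totally imaginary number fields. Choose representatives $w_\rho$ for $\rho\in\Sigma_k$ with $w_{c\rho}=cw_\rho$. Multiplying them on the right by fixed representatives of $\Gamma_k/\Gamma_{k'}$ gives such a system for $k'$. By the definition of the transfer,
\begin{equation}\label{transfer}
\prod_{\tau\in\Sigma_{k'},\ \tau|_k=\rho}w_{g\tau}^{-1}gw_\tau=\Ver_{k'/k}\bigl(w_{g\rho}^{-1}gw_\rho\bigr)\qquad(g\in\Gamma_\Q).
\end{equation}
Applied to two levels, this gives independence of $E$. Functoriality is clear.

For (i), put $g=\alpha_{\beta(j)}$, $g'=\beta_j$ and $\tau'=g'\tau$. Then
\[ w_{gg'\tau}^{-1}gg'w_\tau=(w_{g\tau'}^{-1}gw_{\tau'})(w_{g'\tau}^{-1}g'w_\tau),\qquad\tau^{-1}\mu_j=\tau'^{-1}(\beta\bmu)_{\beta(j)}, \]
and we take the product over $j$ and $\tau$. In the situation of (ii), the product \eqref{h} is the class of $\prod_j\prod_\tau\tau^{-1}(\mu_j(x_j))=\rho_{\bmu}(x)$.
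\end{proof}

Suppose that $F$ is the maximal totally real subfield of a CM field $K\subset E$, and let $\Phi=\{\phi_j\}$ be a CM type, where $\phi_j|_F=j$. Let $\bmu_\Phi$ be the family $([\phi_j])_j$ in $X_*(T_K)=\Z[\Sigma_K]$. The plectic reflex norm is $\rho_{\Phi,F}=\rho_{\bmu_\Phi}$. By \cite[Theorem 1.1]{Blake}, Nekov\'a\v{r}'s half-transfer is
\[ \widetilde F_\Phi(\alpha)=\prod_jw_{\alpha_j\phi_j}^{-1}\,\alpha_j\,w_{\phi_j}\in\Gamma_K^{ab}. \]

\begin{proposition}\label{half}
Every $\alpha\in\Pi_F$ preserves the weight of $\bmu_\Phi$, and $f(\alpha,\bmu_\Phi)=\widetilde F_\Phi(\alpha)$ in $\Pb(T_K)=\Gamma_K^{ab}$.
\end{proposition}

\begin{proof}
The set $\{\alpha_j\phi_j\}$ is again a CM type, which gives the first claim. An invariant element of $\Z[\Sigma_K]\otimes\Gamma_E^{ab}$ is determined by its coordinate at the inclusion $K\subset E$, and on $\Pb(T_K)=\Gamma_K^{ab}$ this coordinate is $\Ver_{E/K}$. The coordinate of \eqref{h} is $\prod_j\prod_{\tau|_K=\phi_j}w_{\alpha_j\tau}^{-1}\alpha_jw_\tau$. By \eqref{transfer} it equals $\Ver_{E/K}\widetilde F_\Phi(\alpha)$.
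\end{proof}

\section{The universal plectic Serre group}

\begin{definition}
The torus $\tS_F^E$ is the quotient of $T_E^\Sigma$ by the smallest $\Q$-subtorus through which the cocharacters $(1+c)\lambda(\alpha,\bmu^E)$ factor, for all $\alpha\in\Pi_F$. We write $q$ for the quotient map, and put $\tilde f_F^E(\alpha)=f(\alpha,q\bmu^E)\in\Pb(\tS_F^E)$.
\end{definition}

Thus $\rho_{\bmu}$ factors through $\tS_F^E$ exactly when all of $\Pi_F$ preserves the weight of $\bmu$. To compute this torus we regard a character of $T_E^\Sigma$ as a family of functions $a_j:\Delta\to\Z$, where $a_j(\sigma)=\langle a,\sigma\mu_j^E\rangle$.

Call $n:\Delta\to\Q$ a \emph{Serre function} if $n(\sigma)+n(\iota\sigma)$ is independent of $\sigma$ for each conjugate $\iota$ of $c$. Equivalently, $n(\sigma)+n(c\sigma)$ is constant and $n$ factors through the Galois group of the largest CM subfield of $E$. The characters of $\cS^E$ are the integer-valued Serre functions \cite[\S1]{MS1}.

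Let $\nu:T_E^\Sigma=T_{F\otimes E}\to T_F$ be the norm. It is $\Pi_F$-invariant and sends $\mu_j^E$ to $[j]$. It pulls a character $v:\Sigma\to\Z$ back to the family $(\nu^*v)_j(\sigma)=v(\sigma j)$.

\begin{proposition}\label{characters}
A character $a$ of $T_E^\Sigma$ factors through $\tS_F^E$ if and only if $a=a'+\nu^*v$, where each $a'_j$ is a Serre function and $v:\Sigma\to\Q$.
\end{proposition}

\begin{proof}
Put $W_j^\iota(\sigma)=a_j(\sigma)+a_j(\iota\sigma)$. For $\tau\in\Gamma_\Q$ and $\iota=\tau c\tau^{-1}$ we have
\[ \bigl\langle a,\tau(1+c)\lambda(\alpha,\bmu^E)\bigr\rangle=\sum_jW_j^\iota(\tau\alpha_j)-\sum_jW_j^\iota(\tau). \]
So $a$ factors through $\tS_F^E$ if and only if, for each $\iota$, the sum $\sum_jW_j^\iota(\alpha_j)$ is independent of $\alpha\in\Pi_F$. This holds for families of Serre functions, and it holds for $\nu^*v$ because $\alpha$ permutes $\Sigma$.

Conversely, suppose that it holds for $a$. Varying one $\alpha_j$ while keeping $\alpha_jj$ fixed, we see that $W_j^\iota(\sigma)$ depends only on $i=\sigma j$. Call its value $W^\iota(j,i)$. Every permutation $\pi$ of $\Sigma$ comes from $\Pi_F$, so $\sum_jW^\iota(j,\pi j)$ is independent of $\pi$. Comparing permutations which differ by a transposition shows that $W^\iota(j,i)-W^\iota(j_0,i)$ is independent of $i$, for all $j$ and $j_0$.

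Fix $j_0$, and let $v(i)$ be the mean of $a_{j_0}$ over $\{\sigma:\sigma j_0=i\}$. Then $v(i)+v(\iota i)=W^\iota(j_0,i)$. For $a'=a-\nu^*v$ we obtain
\[ a'_j(\sigma)+a'_j(\iota\sigma)=W^\iota(j,\sigma j)-W^\iota(j_0,\sigma j), \]
which is independent of $\sigma$.
\end{proof}

It follows that $\Pi_F$ acts on $\tS_F^E$ and that there is an equivariant homomorphism $\tS_F^E\to\cS_F^E\times T_F$ with finite kernel. We still call its second component $\nu$. Let $Z_F^E$ be the kernel of the first component.

\begin{proposition}\label{kernel}
The group $Z_F^E$ is a torus with trivial $\Pi_F$-action, and $\nu:Z_F^E\to N_F$ is an isogeny. For levels $E\subset E'$ the norm induces an isomorphism $Z_F^{E'}\to Z_F^E$.
\end{proposition}

\begin{proof}
We have $Z_F^E=q(N_E^\Sigma)$, which is a torus. The norm maps $(O_E^\times)^\Sigma$ onto a subgroup of finite index in $O_F^\times$, so $\nu(Z_F^E)=N_F$. As $\nu$ has finite kernel on $Z_F^E$, it is an isogeny. Since $\nu$ is invariant, the action on $Z_F^E$ is trivial.

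The norm from level $E'$ commutes with $\nu$, so $Z_F^{E'}\to Z_F^E$ is an isogeny. It remains to show that
\[ X^*(\tS_F^{E'})=X^*(\cS_F^{E'})+X^*(\tS_F^E). \]
Let $a=a'+\nu^*v$ be a character at level $E'$. As $a$ is integral, $a'_j$ modulo $\Z$ factors through $\Delta$. It also factors through the Galois group of the largest CM subfield of $E'$. Hence it factors through $\Gal(E_0/\Q)$, where $E_0$ is the largest CM subfield of $E$. Lift its values on a CM type of $E_0$ to $\Q$, and extend to a function $a''_j$ by requiring that $a''_j(\sigma)+a''_j(c\sigma)$ be the same constant as for $a'_j$. Then $a''_j$ is a Serre function of level $E$ congruent to $a'_j$ modulo $\Z$. The required decomposition is $a=(a'-a'')+(a''+\nu^*v)$.
\end{proof}

We write $Z_F$ for this common torus, and put $\tS_F=\varprojlim\tS_F^E$ and $\tilde f_F=(\tilde f_F^E)_E$.

\begin{proof}[Proof of Theorem \ref{B}(1) and (2)]
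The exact sequence comes from Proposition \ref{kernel}. Proposition \ref{element} gives the maximality of $\tS_F^E$ and the compatibility of the $\tilde f_F^E$. Since $g\mu^E=g^{-1}\star\mu^E$ for $g\in\Gamma_\Q$, formula \eqref{action} gives $\beta\bmu^E=\beta^{-1}\star\bmu^E$. So Proposition \ref{element}(i) is the cocycle relation for $\tilde f_F$. Part (2) is Proposition \ref{half}.
\end{proof}

Note that $N_{K/F}\circ\rho_{\Phi,F}=\nu$, as both send $\mu_j^E$ to $[j]$. In particular, if $F\ne\Q$ is totally real then no plectic reflex norm factors through $\cS_F$.

\section{A universal plectic Taniyama group}

Fix $U\subset Z_F(\Q)$ as in Theorem \ref{B}. By Proposition \ref{kernel}, $\nu$ maps $U$ isomorphically onto a torsion-free subgroup $V$ of finite index in $O_F^\times$, whose elements have norm $1$. By Chevalley's theorem $\nu:\overline U\to\overline V$ is an isomorphism, and we can fix an open subgroup $J\subset\Oh_F^\times$ with $J\cap\overline{F^\times}=\overline V$. Since $D(\cS_F^E)=1$, the map $\nu:D(\tS_F^E)\to D(T_F)$ is an isomorphism. Therefore
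\begin{equation}\label{cartesian}
P(\tS_F^E)=\Pb(\tS_F^E)\times_{\Pb(T_F)}P(T_F).
\end{equation}
The map
\[ \overline\chi=\nu\circ\tilde f_F:\Pi_F\to\Pb(T_F)=\A_{F,f}^\times/\overline{F^\times} \]
is a homomorphism because $\nu$ is invariant. It is continuous by Proposition \ref{element}(ii).

Let $\Pi$ be a profinite group with a continuous homomorphism to $\Pi_F$, through which we pull back $\tilde f_F$, $\overline\chi$ and the action on $\tS_F$. A \emph{realisation over $\Pi$} is an extension of $\Pi$ by $\tS_F$ with a continuous finite-adelic splitting, whose Taniyama element $f$ lifts $\tilde f_F$. We call $\chi=\nu\circ f$ its \emph{norm}. The device of normalising a lift by its norm goes back to Tate, and is used in \cite{Nekovar,Leonhardt}. The new point is to control continuity.

\begin{proposition}\label{classify}
Taking norms gives a bijection from isomorphism classes of realisations over $\Pi$ to locally liftable homomorphisms $\chi:\Pi\to\A_{F,f}^\times/F^\times$ which lift $\overline\chi$.
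\end{proposition}

\begin{proof}
By \eqref{cartesian}, homomorphisms $\chi$ lifting $\overline\chi$ correspond to compatible systems of cocycles $(\tilde f_F^E,\chi):\Pi\to P(\tS_F^E)$. By Proposition \ref{ext} we need only show that these cocycles are locally liftable when $\chi$ is.

Put $L=F\otimes E$. By Chevalley's theorem there is an open subgroup $\cK\subset\Oh_L^\times$ with $\nu(\cK)\subset J$ and $q(\cK\cap L^\times)\subset U$. Then $q(\cK\cap\overline{L^\times})\subset\overline U$. Choose an open subgroup $A\subset\Pi$ on which $\chi$ lifts to a continuous homomorphism $\psi:A\to J$. Shrink $A$ so that it maps to $\Gamma_E^\Sigma$ and has image in the open subgroup $\art(\cK)$ of $(\Gamma_E^{ab})^\Sigma$.

Consider the compact group of pairs $(a,x)\in A\times\cK$ such that $a$ maps to $\art(x)$. By Proposition \ref{element}(ii), $\psi(a)\nu(x)^{-1}$ lies in $J\cap\overline{F^\times}=\overline V$. It is therefore $\nu(u(a,x))$ for a continuous homomorphism $u$ into $\overline U$. Put
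\[ b(a,x)=q(x)\,u(a,x)\in\tS_F^E(\A_f). \]
Then $\nu(b(a,x))=\psi(a)$, and $b(a,x)$ represents $\tilde f_F^E(a)$. If $a=1$ then $x\in\overline{L^\times}$, so $b(1,x)$ is an element of $\overline U$ killed by $\nu$, and is trivial. Thus $b$ descends to $A$ and is a local lift.
\end{proof}

The group $P(\Gm)=\Pb(\Gm)=\Zh^\times/\{\pm1\}$ embeds in both $P(T_F)$ and $\Pb(T_F)$. In the spirit of \cite{Nekovar}, let $\Pi_F^1$ be its inverse image under $\overline\chi$. This closed subgroup of $\Pi_F$ contains the commutator subgroup.

The diagonal $\delta:T_E\to T_E^\Sigma$ satisfies $\nu\circ\delta=N_{E/\Q}$, so by Proposition \ref{characters} it induces $\delta:\cS\to\tS_F$. We say that a realisation \emph{extends $\cT$} if its restriction to $\Gamma_\Q$ is the push-out $\delta_*\cT$ with its splitting.

\begin{proposition}\label{cyclotomic}
We have $\Gamma_\Q\subset\Pi_F^1$, and there is a unique realisation over $\Pi_F^1$ whose norm takes values in $P(\Gm)$. A realisation over a closed subgroup of $\Pi_F$ containing $\Gamma_\Q$ extends $\cT$ if and only if its norm maps $\Gamma_\Q$ into $P(\Gm)$.
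\end{proposition}

\begin{proof}
On $\Pi_F^1$ there is exactly one lift of $\overline\chi$ with values in $P(\Gm)$. It is locally liftable because $\Zh^\times\to\Zh^\times/\{\pm1\}$ is a local isomorphism. Formula \eqref{h} gives $\tilde f_F^E(g)=\delta(f^E(g))$ for $g\in\Gamma_\Q$. So $\delta_*\cT$ is a realisation over $\Gamma_\Q$, and its norm $N_{E/\Q}\circ f^E$ takes values in $P(\Gm)$. All the assertions now follow from Proposition \ref{classify}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(3)]
We first construct a realisation over a central extension of $\Pi_F$. Let $\Lambda$ be the group of roots of unity in $F$. An element of $\Zh^\times\cap\overline{O_F^\times}$ is torsion, as one sees by taking its norm to $\Q$, and so lies in $\Lambda$. Hence the closed subgroup $\Lambda\Zh^\times\overline V$ of $\Oh_F^\times$ meets $O_F^\times$ in $\Lambda V$. Since $\Lambda V$ has finite index in $O_F^\times$, there is an open subgroup $J_1\subset\Oh_F^\times$ containing $\Lambda\Zh^\times\overline V$ with $J_1\cap F^\times=\Lambda V$.

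Put $B_0=J_1/\Lambda$. Then $B_0/V$ is a subgroup of $P(T_F)$ with finite quotient $C$. The map $\mathrm{Ext}^1_\Z(C,B_0)\to\mathrm{Ext}^1_\Z(C,B_0/V)$ is surjective. So there is an abelian group $B\supset B_0$ with an isomorphism $B/V\cong P(T_F)$ extending the inclusion of $B_0/V$. We make $B$ profinite by declaring $B_0$ open. Then $B/\overline V=\Pb(T_F)$, and
\[ \widehat\Pi=\Pi_F\times_{\Pb(T_F)}B \]
is a profinite central extension of $\Pi_F$ by $\overline V$. The homomorphism $\widehat\Pi\to B\to P(T_F)$ is locally liftable, since $J_1\to B_0$ is a local isomorphism. Proposition \ref{classify} gives a realisation $(\cE,\hat s)$ over $\widehat\Pi$.

For $u\in\overline U$, the Taniyama element of $\cE$ at $\nu(u)\in\overline V\subset\widehat\Pi$ is the class of $u$, by \eqref{cartesian}. By Proposition \ref{ext}, the restriction of $\cE$ to $\overline V$ is therefore $\tS_F\times\overline V$, with $\hat s(\nu(u))=(u,\nu(u))$. The second factor is central in $\cE$, because its points $\hat s(\nu(u))u^{-1}$ commute with $\tS_F$ and with the image of $\hat s$. Let $\tT_F$ be the quotient of $\cE$ by this factor. It is an extension of $\Pi_F$ by $\tS_F$.

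The continuous homomorphism $\widehat\Pi\to\tT_F(\A_f)$ induced by $\hat s$ sends $\nu(u)$ to $u$. It thus induces a continuous splitting $\Pi_F\to\tT_F(\A_f)/\overline U$ with Taniyama element $\tilde f_F$. The quotient $\tT_F/Z_F$ has a genuine splitting and the same Taniyama element as $\cT_F$, so it is $\cT_F$. Finally, the map $\Zh^\times/\{\pm1\}\to B_0$ gives a continuous section $\Pi_F^1\to\widehat\Pi$. It identifies the restriction of $\tT_F$ to $\Pi_F^1$ with the realisation of Proposition \ref{cyclotomic}, which extends $\cT$.
\end{proof}

The arithmetic content of Theorem \ref{C} is the following.

\begin{proposition}\label{units}
Condition (c) of Theorem \ref{C} holds if and only if there are an integer $n\ge1$ and a continuous homomorphism $r:\Oh_F^\times\to\overline V$ with $r(u)=u^n$ for all $u\in V$.
\end{proposition}

\begin{proof}
We have $\overline V=\prod_pV_p$, where $V_p=V\otimes\Z_p$. Let $M_p$ be the quotient of $(O_F\otimes\Z_p)^\times$ by its torsion, a free $\Z_p$-module of rank $d$, and let $\iota_p:V_p\to M_p$ be the natural map. The local units at a place not dividing $p$ have finite maximal pro-$p$ quotient. So a continuous homomorphism $\Oh_F^\times\to V_p$ factors through $M_p$.

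To give $r$ is therefore to give linear maps $r_p:M_p\to V_p$ with $r_p\iota_p=n$ for every $p$. By the theory of elementary divisors, $r_p$ exists if and only if $\iota_p$ is injective and $n$ kills the torsion in its cokernel. Hence a suitable $n$ exists if and only if every $\iota_p$ is injective and almost every $\iota_p$ is injective modulo $p$.

Injectivity of $\iota_p$ is Leopoldt's conjecture at $p$. If $p$ is odd, unramified and prime to $[O_F^\times:V]$, then $\iota_p$ modulo $p$ is the map $O_F^\times\otimes\mathbb F_p\to(O_F\otimes\Z_p)^\times\otimes\mathbb F_p$. This is injective exactly when $p$ is not a Wieferich prime.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Clearly (a) implies (b). For totally real $F$ it also implies (d), on applying $\rho_{\Phi,F}$ to a local lift of the Taniyama element. Either (b) or (d) implies that $\overline\chi$ is locally liftable; for (d) we use $N_{K/F}\circ\rho_{\Phi,F}=\nu$.

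Suppose then that $\overline\chi$ lifts to a continuous homomorphism $\psi:\Gamma_E^\Sigma\to\A_{F,f}^\times$ for some level $E$. Its image is compact, so lies in $\Oh_F^\times$. Through the Artin map we view $\psi$ as a homomorphism on the finite ideles of $L=F\otimes E$. It is trivial on $L^\times$, and $\psi(x)\equiv\nu(x)$ modulo $\overline{F^\times}$. For $x\in\Oh_F^\times\subset\Oh_L^\times$ we have $\nu(x)=x^{[E:\Q]}$. So with $e=[O_F^\times:V]$ the formula
\begin{equation}\label{r}
r(x)=\bigl(x^{[E:\Q]}\psi(x)^{-1}\bigr)^e
\end{equation}
defines a homomorphism as in Proposition \ref{units}, with $n=e[E:\Q]$. This proves (c).

Now assume (c), and take $r$ and $n$ as in Proposition \ref{units}. Replacing $r(x)$ by $r(x^d/N_{F/\Q}x)$ and $n$ by $dn$, we may assume that $r(\Zh^\times)=1$. As $\overline V/V$ is torsion-free we have $r(O_F^\times)\subset V$, so $r$ induces a homomorphism $\Oh_F^\times/O_F^\times\to D(T_F)$. The source has finite index in $P(T_F)$ and the target is uniquely divisible. Hence the $n$th root of this homomorphism extends uniquely to a retraction $\theta:P(T_F)\to D(T_F)$. The map $x\mapsto x\theta(x)^{-1}$ then defines a section
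\[ \kappa:\Pb(T_F)\to P(T_F) \]
which is the identity on $P(\Gm)$. On the open subgroup $J'=J\cap r^{-1}(\overline V^{\,n})$, the homomorphism $x\mapsto x\,r(x)^{-1/n}$ is continuous and kills $J'\cap\overline{F^\times}=\overline V$. So $\kappa$ is locally liftable. By Propositions \ref{classify} and \ref{cyclotomic}, $\kappa\circ\overline\chi$ is the norm of a realisation over $\Pi_F$ which extends $\cT$.

For uniqueness let $F$ be totally real, and let $\chi$ and $\chi'$ be the norms of two realisations extending $\cT$. Their quotient is a homomorphism $\Pi_F\to\overline V/V$ which is trivial on $\Gamma_\Q$. For large $E$ it lifts to a continuous homomorphism $\psi:\Gamma_E^\Sigma\to\overline V$. A compact subgroup of $\overline V$ contained in $V$ is finite, hence trivial. It follows that $\psi$ is invariant under conjugation by $\Pi_F$ and trivial on the diagonal $\Gamma_E$.

View $\psi$ again as a homomorphism on the finite ideles of $L$. Its restriction to $\Oh_F^\times$ kills $V$ and $\Zh^\times$. The group $V$ has rank $d-1$ and norm $1$, so by Leopoldt's conjecture the images of $V$ and $\Z_p^\times$ span a submodule of finite index in $M_p$, for every $p$. Hence $\psi(\Oh_F^\times)=1$. Invariance under $\Gamma_\Q$ gives $\psi(x)^{[E:\Q]}=\psi(\nu(x))$, so $\psi(\Oh_L^\times)=1$. Thus $\chi/\chi'$ is trivial on an open subgroup. As its target is torsion-free, $\chi=\chi'$.
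\end{proof}

\begin{example}
Let $F=\Q(\sqrt5)$, with fundamental unit $\varepsilon=(1+\sqrt5)/2$. Leopoldt's conjecture holds since the unit rank is one. For $p>5$ put $m=p-(\frac5p)$. Then $\varepsilon^{2m}\equiv1\pmod p$, and $p$ is a Wieferich prime if and only if this congruence holds modulo $p^2$. Equivalently, $p^2$ divides the $m$th Fibonacci number $\varepsilon^{-m}(\varepsilon^{2m}-1)/\sqrt5$. This is the definition of a Wall--Sun--Sun prime.
\end{example}

\begin{remark}
Near the identity, the splitting of $\cT_F$ is given on ideles by a homomorphism of algebraic tori. No realisation over $\Pi_F$ has this property if $O_F^\times$ is infinite. Otherwise the map \eqref{r} would agree on an open subgroup with an endomorphism of $T_F$. Since $\overline V$ is torsion-free, that endomorphism would kill $T_F[p-1]$ for every large prime $p$ which splits completely in $F$, and so would be trivial. This contradicts $r(u)=u^n$ on $V$.
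\end{remark}

\section{Special points on Shimura varieties}

Let $(G,X)$ be a Shimura datum in the sense of \cite[2.1.1]{D79}, with $G=\Res_{F/\Q}H$ and centre $Z_G$. We identify a point of $X$ with its Hodge cocharacter. By \cite[2.1.10]{D79},
\[ \Sh(G,X)(\C)=G(\Q)\backslash X\times G(\A_f)/\overline{Z_G(\Q)} . \]
The arguments in this section follow the pattern of those for $F=\Q$ in \cite{Langlands,MS1,MS2}.

Let $\mu\in X$ be special, so that it factors through a maximal $\Q$-torus $T$, and let $E$ be a level splitting $T$. The decomposition $G_{\Qb}=\prod_jH_j$ writes $\mu$ as the sum of a family $\bmu=(\mu_j)$ in $X_*(T)$. Put $\alpha\mu=\sum_j\alpha_j\mu_j$. By definition $\alpha\in\Pi(G,X)$ when $\alpha\mu$ is conjugate to $\mu$, and we assume this from now on.

The torus $T/Z_G$ is anisotropic over $\R$. Hence $c$ acts by $-1$ on the coroot lattice, which contains $\lambda=\alpha\mu-\mu$. So $\alpha$ preserves the weight of $\bmu$. For the same reason $D(T)=D(Z_G^0)$. A \emph{representative} of $f(\alpha,\bmu)$ will mean an element $b\in T(\A_{E,f})$ whose class lies in $P(T)$ and lifts $f(\alpha,\bmu)$. It is unique up to $T(E)\overline{Z_G(\Q)}$.

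\begin{proposition}\label{twist}
For any representative $b$ there is an element $y\in G(E)$ with $yb\in G(\A_f)$. For every such $y$ we have $y(\alpha\mu)y^{-1}\in X$.
\end{proposition}

This allows us to define
\begin{equation}\label{points}
\alpha\cdot[\mu,g]=[\,y(\alpha\mu)y^{-1},\ ybg\,].
\end{equation}
Before proving the proposition we compute the archimedean behaviour of $b$ and make a reduction.

Let $W$ be the Weil group of $E/\Q$, an extension of $\Delta$ by $\A_E^\times/E^\times$ which surjects onto $\Gal(E^{ab}/\Q)$. Let $v$ be the place given by $E\subset\C$, and let $\epsilon$ be the idele which is $-1$ at $v$ and $1$ elsewhere. The real Weil group supplies a lift $\tilde c\in W$ of $c$ with $\tilde c^2=\epsilon$ \cite[\S1]{Tate}. Choose representatives $\Theta\ni1$ for $\langle c\rangle\backslash\Delta$, a section $w:\Delta\to W$ with $w_{c\tau}=\tilde cw_\tau$ for $\tau\in\Theta$, and lifts of the $\alpha_j$ to $W$. With these choices, formula \eqref{h} defines an element $\tilde h\in T(\A_E)/T(E)$. Lift it to $(b,b_\infty)\in T(\A_{E,f})\times T(E\otimes\R)$, and let $b_v\in T(\C)$ be the component at $v$.

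\begin{proposition}\label{real}
The element $b$ is a representative of $f(\alpha,\bmu)$. If $t_\gamma=b^{-1}\gamma(b)\in T(E)$, then $\overline{b_v}=b_v\,t_c\,\lambda(-1)$. If a homomorphism of tori $T\to R$ kills $\lambda$, then $\gamma(b_\infty)$ and $b_\infty t_\gamma$ have the same image in $R(E\otimes\R)$ for every $\gamma\in\Delta$.
\end{proposition}

\begin{proof}
Put $\epsilon_\tau=1$ for $\tau\in\Theta$ and $\epsilon_\tau=\epsilon$ otherwise, so that $w_{c\tau}=\epsilon_\tau\tilde cw_\tau$ for all $\tau$. The identities \eqref{change} and \eqref{galois} hold in $W$, with the same proofs. For $\gamma\in\Delta$ the elements $e_\tau=w_\tau^{-1}w_{\tau\gamma}\tilde\gamma^{-1}$ satisfy $e_{c\tau}=\tau^{-1}(\epsilon_\tau\epsilon_{\tau\gamma})\,e_\tau$. Since $c\lambda=-\lambda$, it follows that $\gamma(\tilde h)/\tilde h$ is the class of
\[ \eta_\gamma=\prod_{\tau\in\Theta}\tau^{-1}\bigl(\lambda(\epsilon_\tau\epsilon_{\tau\gamma})\bigr)\in T(E\otimes\R). \]
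Hence $\gamma(b)=bt_\gamma$ and $\gamma(b_\infty)=b_\infty t_\gamma\eta_\gamma$ with $t_\gamma\in T(E)$. This gives the last assertion and shows that the class of $b$ lies in $P(T)$. That class lifts $f(\alpha,\bmu)$, because the Artin map kills $(E\otimes\R)^\times$ and $w$ becomes admissible in $\Gal(E^{ab}/\Q)$. Finally, the factor $\tau$ of $\eta_c$ is supported at $\tau^{-1}v$. So only $\tau=1$ contributes at $v$, and its contribution is $\lambda(-1)$.
\end{proof}

\begin{proposition}\label{cover}
There is a morphism of Shimura data $(G_1,X_1)\to(G,X)$, induced by a homomorphism of $F$-groups and an isomorphism on adjoint groups, such that $G_1^{der}$ is simply connected, $G_1/G_1^{der}$ is a product of tori of the form $T_k$, and $\Pi(G_1,X_1)=\Pi(G,X)$.
\end{proposition}

\begin{proof}
Fix one special pair $(T,\mu)$, and write $T=\Res_{F/\Q}T'$ and $T_{\Qb}=\prod T_j$. Let $\pi_j$ be the quotient of $X_*(T_j)$ by the coroot lattice, and let $\overline\mu_j\in\pi_j$ be the class of $\mu_j$. Let $\Omega\subset\coprod_j\pi_j$ be the finite set of Galois conjugates of the $\overline\mu_j$, and put
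\[ Y_j=X_*(T_j)\times_{\pi_j}\Z[\Omega\cap\pi_j]. \]
The $\Sigma$-graded Galois lattice $\bigoplus Y_j$ defines an $F$-torus $T_1'$ with a map to $T'$. It contains the inverse image $T'_{sc}$ of $T'$ in the simply connected cover $H_{sc}$ of $H^{der}$. The Weil restriction of $T_1'/T'_{sc}$ has cocharacter group $\Z[\Omega]$.

Let $Z_1$ be the kernel of $T_1'\to T'/Z_H$. Then $Z_1T'_{sc}=T_1'$ and $Z_1\cap T'_{sc}=Z_{H_{sc}}$. So $H_1=(H_{sc}\times Z_1)/Z_{H_{sc}}$ is a connected reductive group with maximal torus $T_1'$ and derived group $H_{sc}$, and it maps to $H$. Let $G_1=\Res_{F/\Q}H_1$, and let $X_1$ be the $G_1(\R)$-conjugacy class of the cocharacter $\mu^1$ with components $(\mu_j,[\overline\mu_j])$. This is a Shimura datum, as the axioms only involve the adjoint group.

If $\alpha\mu=\omega\mu$ for an element $\omega$ of the Weyl group, then $\alpha_j\overline\mu_j=\overline\mu_{\alpha(j)}$. So $\alpha\mu^1$ and $\omega\mu^1$ have the same images in $X_*(T)$ and in $\Z[\Omega]$, and are equal. Thus $\Pi(G,X)\subset\Pi(G_1,X_1)$. The other inclusion is clear.
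\end{proof}

The image of $X_1$ is a union of components of $X$, and $G(\Q)$ is dense in $G(\R)$ by real approximation. Hence every special pair $(T,\mu)$ for $G$ is $G(\Q)$-conjugate to one which comes from $G_1$.

\begin{proof}[Proof of Proposition \ref{twist}]
The assertion does not depend on the choice of $E$ or $b$, and $y$ is unique up to left multiplication by $G(\Q)$. By Proposition \ref{cover} and functoriality we may assume that $G^{der}$ is simply connected and that $R=G/G^{der}$ is a product of tori $T_k$. We take $b$ as in Proposition \ref{real}.

By the Cartan involution axiom, $\{n\in G^{der}(\C):\overline n=\mu(-1)n\mu(-1)^{-1}\}$ is a compact real form of $G^{der}$, with maximal torus $(T\cap G^{der})(\R)$. It contains representatives of the whole Weyl group. Choose $n$ in it with $n\mu n^{-1}=\alpha\mu$. Then $\overline n=\lambda(-1)n$, and so by Proposition \ref{real}
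\begin{equation}\label{coboundary}
\overline{b_vn}=t_c\,b_vn .
\end{equation}
Thus the class of the cocycle $(t_\gamma^{-1})$ in $H^1(\Q,G)$ becomes trivial over $\R$.

Since $H^1(\Q,R)=1$, this class comes from some $\xi\in H^1(\Q,G^{der})$. The real component of $\xi$ lies in the $R(\R)$-orbit of the trivial class. The stabiliser of the trivial class is open and $R(\Q)$ is dense in $R(\R)$. We may therefore move $\xi$ in its $R(\Q)$-orbit, which does not change its image in $H^1(\Q,G)$, until its real component is trivial. The Hasse principle for simply connected groups says that $H^1(\Q,G^{der})\to H^1(\R,G^{der})$ is bijective \cite[Theorem 6.6]{PR}, so $\xi$ is now trivial.

Hence $t_\gamma^{-1}=y^{-1}\gamma(y)$ for some $y\in G(E)$, which means that $yb\in G(\A_f)$. By \eqref{coboundary} the element $k=yb_vn$ lies in $G(\R)$, and $y(\alpha\mu)y^{-1}=k\mu k^{-1}\in X$.
\end{proof}

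\begin{proof}[Proof of Theorem \ref{D}]
The point \eqref{points} does not depend on $E$, $b$ or $y$. If $\mu$ factors through two maximal tori, then each $\mu_j$ factors through the identity component of their intersection, and $b$ can be chosen there. So the point does not depend on $T$. By transport of structure under $G(\Q)$, it does not depend on the pair $(\mu,g)$ representing $[\mu,g]$.

To see that \eqref{points} is an action, let $b$ and $y$ be chosen for $\beta$ and $\mu$. Since $y^{-1}\gamma(y)\in T(E)$, conjugation by $y$ is an isomorphism $T\to yTy^{-1}$ defined over $\Q$, and it respects the decomposition indexed by $\Sigma$. In particular $\beta\cdot[\mu,g]$ is special. Let $b'$ represent $f(\alpha,\beta\bmu)$. Then $yb'y^{-1}$ is a representative for $\alpha$ at the new point. Choosing $y'$ for it, we find
\[ \alpha\cdot(\beta\cdot[\mu,g])=[\,y'y(\alpha\beta\mu)(y'y)^{-1},\ y'y\,b'b\,g\,]. \]
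This is $\alpha\beta\cdot[\mu,g]$ by Proposition \ref{element}(i). Part (1) follows from \eqref{points} and the functoriality of $f$.

For $\alpha\in\Gamma_\Q$, the element $f(\alpha,\bmu)$ depends only on $\mu$ and is the one attached to $(\alpha,\mu)$ by Langlands. His conjugacy conjecture, for automorphisms fixing the reflex field, says that the Galois action on the special points of the canonical model is given by \eqref{points} (see \cite[\S6]{Langlands} and \cite[\S\S4, 7]{MS2}). It was proved for all Shimura varieties by Borovoi and Milne \cite{Borovoi,Milne83}. Here canonical models are normalised as in \cite[\S12]{ISV}, so that $\art(x)$ sends $[\mu,g]$ to $[\mu,N_{E/\Q}(\mu(x))g]$ for $x\in\A_{E,f}^\times$. This gives (2).

For (3), write $z\sim z'$ when two points lie in the same connected component. The group $G(\A_f)$ acts transitively on $\pi_0$ through an abelian quotient \cite[2.1]{D79}. So it is enough, given two special points $z$ and $z'$, to find one $g_\alpha\in G(\A_f)$ with $\alpha z\sim zg_\alpha$ and $\alpha z'\sim z'g_\alpha$. Every special point is a Hecke translate of one coming from $G_1$, so we may again assume that $G^{der}$ is simply connected. Write $\det:G\to R=G/G^{der}$ for the quotient map, and fix $\mu_0\in X$. For $k_0\in G(\R)$, the component of $[k_0\mu_0k_0^{-1},g]$ depends only on the class of $\det(k_0,g)$ in $R(\A)/R(\Q)$ \cite[2.4--2.7]{D71}.

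In the notation of the previous proof, $\alpha$ multiplies $(k_0,g)$ on the left by $(k,yb)$. Since $\det\circ\lambda=0$, Proposition \ref{real} shows that $\det(y)\det(b,b_\infty)\in R(\A_E)$ is Galois invariant. Its finite part is $\det(yb)$ and its component at $v$ is $\det(k)$. Therefore
\[ \det(k,yb)=\det\tilde h\quad\text{in}\quad R(\A)/R(\Q)\subset R(\A_E)/R(E). \]
The cocharacters $\det\circ\mu_j$ are the same for all $\mu\in X$. So if we use the same level and the same choices in $W$ for $z$ and $z'$, we obtain the same element $\det\tilde h$. By real approximation we can choose $y$ for the point $z$ so that $k$ lies in the identity component of $G(\R)$. Then $g_\alpha=yb$ has the required property.
\end{proof}

\begin{remark}
For the Hilbert modular variety, where $H=\mathrm{GL}_2$, we have $T=T_K$ and $\bmu=\bmu_\Phi$. In \eqref{points} we may take $y=1$, and by Proposition \ref{half} we may take for $b$ any finite idele of $K$ with Artin symbol $\widetilde F_\Phi(\alpha)$. The splitting of the Artin map in \cite{Leonhardt} serves to select the class of one such idele. For the full group $\Res_{F/\Q}\mathrm{GL}_2$ this selection therefore has no effect on the resulting point.
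\end{remark}

\end{document}
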